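\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The $n$-th row of the graded Betti table, up to the size of the smallest facet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens computed the first non-zero entry in the $n$-th row of the graded Betti table of an $n$-dimensional toric variety. For large multiples of a simple lattice polytope we give a closed formula for the first $(1-o(1))F$ non-zero entries, where $F$ is the least number of lattice points on a facet. The formula extends to non-toric varieties with an effective anticanonical divisor and acyclic structure sheaf. For Veronese embeddings, products of projective spaces and del Pezzo surfaces we show that the range is asymptotically optimal. We work in characteristic zero.
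\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subseteq\PP^{N-1}$ be a complex projective variety of dimension $n\geq2$. Its graded Betti table records, in column $p$ and row $q$, the number $\kappa_{p,q}$ of generators of degree $p+q$ of the $p$-th module in a minimal free resolution of the homogeneous coordinate ring. For the varieties considered here the last non-zero row is row $n$. We want to know the values with which this row begins.

For toric surfaces the position of the first non-zero entry was found by Schenck \cite{schenck} and Hering \cite{hering}, and for Veronese embeddings by Ein and Lazarsfeld \cite{EL12}. Its value was conjectured for surfaces in \cite{CCDL} and determined by Lemmens \cite{lemmens} in every dimension. Consider a normal polytope with $N$ lattice points, of which $w\geq1$ are interior, and assume that the convex hull of the interior points is not one-dimensional. Let $t$ be the number of lattice translations that map the set of interior points into the polytope. Lemmens' theorem says that the row begins with
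$$\kappa_{N-w-n,n}=\binom{t+w-2}{t-1}.$$
Recently Lee, Li and Park \cite{LLP} obtained the first non-zero entry of the second row for curves of large degree and for rational surfaces with an effective anticanonical divisor. For curves they also treat later entries, under further hypotheses.

We show that the row continues with the numbers
$$\Phi_j(w,t)=\binom{w}{j}\binom{t+w-j-2}{t-1},\qquad j=0,1,2,\ldots,$$
and we study how long this lasts. The following condition on a divisor $C$ will guarantee that our range cannot be improved:
\begin{equation}\label{criterion}
h^0(C-K_X)\geq h^0(C)+h^0(-K_X).
\end{equation}

\begin{theorem}\label{toric}
Let $\Delta$ be a simple lattice polytope of dimension $n\geq2$, for instance any lattice polygon. Let $N,w,t$ be the above invariants of $d\Delta$, and let $F$ be the least number of lattice points on a facet of $d\Delta$. For every $\varepsilon>0$ and all sufficiently large $d$, the toric variety of $d\Delta$ has the following properties.
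\begin{itemize}
\item We have $\kappa_{N-w-n+j,n}=\Phi_j(w,t)$ for all $0\leq j\leq(1-\varepsilon)F$.
\item If the divisors of the facets of smallest lattice volume satisfy \eqref{criterion}, then $\kappa_{N-w-n+j,n}>\Phi_j(w,t)$ for some $0\leq j\leq(1+\varepsilon)F$.
\end{itemize}
\end{theorem}

The torus action plays no role in the proof. Given an ample Cartier divisor $H$ on $X$, put $\deg C=C\cdot H^{n-1}$ and let $\delta=\delta(X)$ be the least degree of a non-zero effective Weil divisor. Throughout we write
$$\beta(d)=\frac{d^{n-1}}{(n-1)!}.$$

\begin{theorem}\label{general}
Let $X$ be a projective variety of dimension $n\geq2$ with at most quotient singularities. Assume that $H^i(\OO_X)=0$ for $i>0$ and that $t=h^0(-K_X)$ is positive. Put $L=dH$, $N=h^0(L)$ and $w=h^0(K_X+L)$. For every $\varepsilon>0$ and all sufficiently large $d$ the following hold.
\begin{itemize}
\item If $0\leq j\leq(\delta-\varepsilon)\beta(d)$ then
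$$K_{N-w-n+j,n}(X,L)^*\cong\Wedge^{w-j}H^0(K_X+L)\otimes\Sym^{w-j-1}H^0(-K_X).$$
In particular $\kappa_{N-w-n+j,n}=\Phi_j(w,t)$.
\item If all effective divisors of degree $\delta$ satisfy \eqref{criterion}, then $\kappa_{N-w-n+j,n}>\Phi_j(w,t)$ for some $0\leq j\leq(\delta+\varepsilon)\beta(d)$.
\end{itemize}
\end{theorem}

For Veronese embeddings we allow a twist, as in \cite{EL12,lemmens}, and we can point to an entry where the formula fails.

\begin{theorem}\label{veronese}
Fix $n\geq2$, $b\geq0$ and $\varepsilon>0$. Consider the Betti table of $\OO_{\PP^n}(b)$ on the $d$-fold Veronese embedding, with $d$ sufficiently large, and put
$$N=\binom{d+n}{n},\qquad w=\binom{d-b-1}{n},\qquad t=\binom{b+2n+1}{n}.$$
Then $\kappa_{N-w-n+j,n}=\Phi_j(w,t)$ for $0\leq j\leq(1-\varepsilon)\binom{d-b-2}{n-1}$, whereas $\kappa_{N-w-n+j,n}>\Phi_j(w,t)$ for
$$j=\binom{d-b-2}{n-1}-\binom{b+2n+1}{n-1}+1.$$
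\end{theorem}

\begin{corollary}\label{optimal}
Let $X$ be a product of projective spaces of total dimension $n\geq2$, or a smooth del Pezzo surface, embedded by $dH$. The least $j\geq 0$ with $\kappa_{N-w-n+j,n}\neq\Phi_j(w,t)$ is asymptotic to $\delta d^{n-1}/(n-1)!$.
\end{corollary}

These results locate the first failure of the formula to leading order only. We do not know whether the value of $j$ displayed in theorem \ref{veronese} is exactly the first one, nor what the optimal constant is when \eqref{criterion} fails. Unlike \cite{lemmens}, we need characteristic zero and large $d$.

In section 2 we recall Koszul cohomology and duality, and deduce the statements above from theorem \ref{core}. That theorem is proved in section 3. It follows from a vanishing statement for the Koszul cohomology of all tensor powers of one module. For high powers we obtain the vanishing from a dimension count, and for low powers by cutting $X$ down to a curve. The same constant $\delta$ comes out of both arguments.

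\section{Graded Betti tables and Koszul cohomology}

\subsection*{Varieties and divisors}

We work over $\CC$. For toric varieties the Betti numbers are the same over any field of characteristic zero. By a variety we mean an irreducible projective variety with at most quotient singularities, and by a divisor a Weil divisor. We use the following standard facts, see \cite{KM}.

Every divisor $D$ is $\mathbb{Q}$-Cartier and $\OO_X(D)$ is Cohen--Macaulay. A general member $Y$ of a very ample linear system again has quotient singularities, and $\OO_X(D)|_Y=\OO_Y(D|_Y)$. If $D$ is ample and $n\geq2$, then $H^1(-D)=0$ by Kawamata--Viehweg vanishing. If $H^1(\OO_X)=0$, then $\Cl(X)$ is finitely generated, and the effective divisors of bounded degree lie in finitely many classes. Finally, for fixed divisors $P,P'$,
\begin{equation}\label{RR}
h^0(dH+P)-h^0(dH+P')=\deg(P-P')\,\beta(d)+O(d^{n-2}).
\end{equation}

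\subsection*{Koszul cohomology}

For a graded $\Sym W$-module $M$ we write $K_{s,q}(M,W)$ for the homology of
$$\Wedge^{s+1}W\otimes M_{q-1}\longrightarrow\Wedge^{s}W\otimes M_q\longrightarrow\Wedge^{s-1}W\otimes M_{q+1}.$$
For $M=\bigoplus_qH^0(qL)$ and $W=H^0(L)$ this is $K_{s,q}(X,L)$, of dimension $\kappa_{s,q}$. The exterior algebra $\Wedge W^*$ acts on $K_{*,q}(M,W)$ by contraction. If $W'$ is the kernel of a non-zero $\lambda\in W^*$, there is a long exact sequence
\begin{multline}\label{hyperplane}
K_{s,q-1}(M,W')\to K_{s,q}(M,W')\overset{\iota}{\to}K_{s,q}(M,W)\\
\overset{\pi}{\to}K_{s-1,q}(M,W')\to K_{s-1,q+1}(M,W').
\end{multline}
The outer maps are multiplication by an element $\omega\in W$ with $\lambda(\omega)=1$, and contraction by $\lambda$ is $\iota\circ\pi$.

If $W$ maps linearly to a space of sections of a divisor, then every smooth point $x$ gives an evaluation functional $\psi(x)\in W^*$, defined up to a scalar. The next lemma is the argument of Green's vanishing theorem \cite[Theorem 3.a.1]{green}.

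\begin{lemma}\label{green}
Let $W_1,W_2$ map to spaces of sections on a variety, with evaluation functionals $\psi_1(x),\psi_2(x)$. Let $G$ be a module over $\Wedge(W_1\oplus W_2)^*$ and let $E$ be a $v$-dimensional space of sections. Suppose that $f\in G\otimes E$ satisfies $\psi_i(x)f(x)=0$ for all $x$ and $i=1,2$. Then every product of $v$ evaluation functionals annihilates $f$.

In particular, if $f$ is a non-zero element of $\Wedge^s(W_1\oplus W_2)^*\otimes E$ and the evaluation functionals span a space of dimension $\rho$, then $s>\rho-v$.
\end{lemma}

\begin{proof}
The element $\psi_{i_1}(x_1)\cdots\psi_{i_v}(x_v)f$ vanishes at $x_1,\ldots,x_v$. So it is zero if these points are general, and hence always. For the second assertion, a non-zero $s$-form has non-zero product with some $\max(\rho-s,0)$ members of any set of $\rho$ independent linear forms.
\end{proof}

One of the two maps may be zero, which gives the version for a single space.

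\subsection*{Duality}

Let $L$ be very ample, $V=H^0(L)$, $N=\dim V$, and let $M_L$ be the kernel of $V\otimes\OO_X\to L$. Let $P$ be a line bundle with $H^i(P+qL)=0$ for all $i>0$ and $q\geq0$. The sheaves $\Wedge^{p+n-q}V\otimes\OO_X(P+qL)$, $q\geq 0$, form an acyclic resolution of $\Wedge^{p+n}M_L\otimes P$. Hence $K_{p,n}$ of the module $\bigoplus_qH^0(P+qL)$ is $H^n(\Wedge^{p+n}M_L\otimes P)$. Put $B=K_X+L-P$. By Serre duality the dual space is $H^0(\Wedge^{N-1-n-p}M_L\otimes\OO_X(B))$, that is, the kernel of the Koszul differential
\begin{equation}\label{duality}
\Wedge^{N-1-n-p}V\otimes H^0(B)\longrightarrow\Wedge^{N-2-n-p}V\otimes H^0(L+B).
\end{equation}
This is Green's duality \cite{green}, which is also the starting point of \cite{lemmens}. If $w=h^0(B)$ and $p=N-w-n+j$, then $N-1-n-p=w-j-1$.

\begin{proof}[Proof of theorem \ref{general}, assuming theorem \ref{core}]
Use \eqref{duality} with $P=0$, and apply theorem \ref{core} and lemma \ref{nu} with $A=-K_X$.
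\end{proof}

\begin{proof}[Proof of theorem \ref{toric}]
The toric variety of a simple polytope has quotient singularities and $H^i(\OO_X)=0$ for $i>0$. The interior lattice points of $d\Delta$ give a basis of $H^0(K_X+dH)$. For large $d$ there are interior points at lattice distance one from each facet. So a translation by $u$ maps the interior points into $d\Delta$ if and only if $\langle u,v\rangle\geq-1$ for all primitive inner facet normals $v$. Thus $t=h^0(-K_X)\geq1$.

Every effective divisor is linearly equivalent to a sum of facet divisors, and the degree of a facet divisor is the lattice volume of the facet. Therefore $F\sim\delta\beta(d)$, and an effective divisor of degree $\delta$ is linearly equivalent to the divisor of a smallest facet. Now apply theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of theorem \ref{veronese}]
Use \eqref{duality} with $P=\OO(b)$, and theorem \ref{core} with $A=\OO(b+n+1)$. Here $\delta=1$, the divisor $C$ is a hyperplane, $w-h^0(B-C)=\binom{d-b-2}{n-1}$ and $h^0(A+C)-t=\binom{b+2n+1}{n-1}\geq n+1=h^0(C)$.
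\end{proof}

\begin{proof}[Proof of corollary \ref{optimal}]
We check \eqref{criterion} for an effective divisor $C$ of least degree. On $\prod\PP^{n_i}$ it is the pull-back of a hyperplane, say from the first factor, and
$$h^0(C-K_X)-h^0(-K_X)=\binom{2n_1+1}{n_1-1}\prod_{i>1}\binom{2n_i+1}{n_i}\geq n_1+1.$$
On a del Pezzo surface $C$ is an integral curve with $K_X\cdot C<0$, so $h^0(C)=\chi(C)$. Riemann--Roch gives $h^0(C-K_X)-h^0(-K_X)-h^0(C)\geq-K_X\cdot C-1\geq0$.
\end{proof}

\section{Proof by tensor powers}

Let $X$ be a variety of dimension $n\geq2$ with $H^1(\OO_X)=0$, let $H$ be an ample Cartier divisor, and let $A$ be a divisor with $t=h^0(A)\geq1$. Let $d$ be large and put
$$B=dH-A,\qquad U=H^0(A),\qquad W=H^0(B),\qquad V=H^0(A+B),$$
and $w=\dim W$. We want to compute
$$\mathcal{K}_j=\ker\Big(\Wedge^{w-j-1}V\otimes W\longrightarrow\Wedge^{w-j-2}V\otimes H^0(A+2B)\Big).$$
We will view this map as a Koszul differential for $W$ rather than for $V$. Consider the $\Sym W$-module
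$$\Gamma=\bigoplus_{q\in\ZZ}H^0(A+qB)=U\oplus V\oplus H^0(A+2B)\oplus\cdots.$$
Tensor products are taken over $\CC$, and $W$ acts on them by the Leibniz rule. The goal is to prove $K_{w-j-a,a}(\Gamma^{\otimes a},W)=0$ for $1\leq a\leq w-j-1$. The general idea of studying Koszul cohomology on products of $X$ goes back to Green \cite{green2} and Voisin \cite{voisin}.

\subsection*{Many factors}

\begin{definition}
Let $\nu$ be the minimum of $w+1-h^0(C)-h^0(B-C)$, taken over all ways of writing $B$, up to linear equivalence, as a sum of two non-zero effective divisors $C$ and $B-C$.
\end{definition}

So $\nu$ is the codimension of the set of non-integral divisors in $|B|$.

\begin{lemma}\label{nu}
We have $\nu=\delta\beta(d)+O(d^{n-2})$. For large $d$ the minimum is attained by a divisor $C$ of degree $\delta$.
\end{lemma}

\begin{proof}
Put $x(D)=\deg D/H^n$. There is a constant $c$ such that every effective divisor $D$ satisfies $h^0(D)\leq H^n(x(D)+c)^n/n!$. Indeed, on a curve $h^0\leq\deg+1$, and the general case follows by induction from $h^0(X,D)\leq\sum_{l\geq0}h^0(Y,D-lY)$, with $Y$ a general member of a very ample multiple of $H$.

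We have $w=H^nd^n/n!+O(d^{n-1})$ and $x(C)+x(B-C)=d+O(1)$. By convexity there is therefore a constant $x_0$ such that $x(C),x(B-C)\geq x_0$ implies $h^0(C)+h^0(B-C)\leq w-(\delta+1)\beta(d)$ for large $d$. So by symmetry we may assume $x(C)<x_0$. This leaves finitely many classes $C$, to which \eqref{RR} applies.
\end{proof}

Let $\hat X=\Spec\bigoplus_qH^0(qB)$, of dimension $n+1$, with vertex $0$. The elements of $W$ define a map $\hat X\to W^*$, which we write as $\xi\mapsto\bar\xi$. The fibres of $\hat X\setminus0\to X$ are $\CC^*$-orbits. Each of them is mapped either bijectively to a punctured line in $W^*$, or to zero.

\begin{lemma}\label{codim}
Let $d$ be large, $1\leq\mu\leq\nu$ and $4\mu\leq a\leq w-\mu$. The set of $(\xi_1,\ldots,\xi_a)\in(\hat X\setminus0)^a$ with $\sum\bar\xi_i=0$ has codimension at least $a+\mu$.
\end{lemma}

\begin{proof}
Suppose that a component $\Omega$ has smaller codimension. Let $\Sigma$ be the closure of its image in $X^a$ and let $g$ be the codimension of $\Sigma$. Over a general point $x=(x_1,\ldots,x_a)$ of $\Sigma$ the vectors $\bar\xi_i$ span a space of dimension $a-\rho$, with $\rho\geq1$. The fibre of $\Omega$ over $x$ has dimension at most $\rho$. Thus $\Omega$ has codimension at least $a+g-\rho$, and
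\begin{equation}\label{excess}
g-\rho<\mu.
\end{equation}

Let $W_x\subseteq W$ be the annihilator of the $\bar\xi_i$. It has dimension $w-a+\rho\geq2$. The pairs consisting of a general $x\in\Sigma$ and a two-dimensional subspace of $W_x$ form an irreducible family of dimension $na-g+2(w-a+\rho-2)$. For a very general pair, let $C$ be the fixed divisor of this pencil and let $a_1$ be the number of indices $i$ with $x_i\in C$. The class of $C$ is constant because $\Cl(X)$ is countable. The other $x_i$ are singular points of $X$ or base points of the moving part of the pencil, so for a given pencil they lie in a set of dimension at most $n-2$. Counting the pencils first gives
$$na-g+2(w-a+\rho-2)\leq\dim|C|+2(h^0(B-C)-2)+(n-2)a+a_1,$$
that is,
$$g\geq2\rho+2(w-h^0(B-C))-\dim|C|-a_1.$$
Since $a_1$ of the points lie on a member of $|C|$, we also have $g\geq a_1-\dim|C|$. If $C\neq0$, the mean of these two inequalities gives $g\geq\rho+\nu$, against \eqref{excess}. So $C=0$ and $g\geq2\rho$. By \eqref{excess} this implies $g<2\mu$.

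Choose a maximal set $J$ of indices such that $\Sigma\to X^J$ is dominant. Every further point adds at most $n-1$ to the dimension, so $\#J\geq a-g>a-2\mu\geq2\mu$. At a general point of $\Omega$, consider the differential of $\sum\bar\xi_i$ with respect to the $\xi_i$ with $i\in J$. As in Terracini's lemma, its rank is the number of conditions that $\#J$ general double points impose on $W$. This rank is a lower bound for the codimension of $\Omega$.

Now $2\mu$ general double points impose independent conditions on $W$. Indeed, $h^0(\lfloor d/3\rfloor H)\geq2\nu$, so some section of $\lfloor d/3\rfloor H$ vanishes at all the points except a given one. We can multiply its square by sections of $B-2\lfloor d/3\rfloor H$ with arbitrary $1$-jet at that point. Each further general point imposes at least one new condition as long as there are sections left. So the rank is at least $\min(w,\#J+2\mu n)\geq a+\mu$, a contradiction.
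\end{proof}

\begin{proposition}\label{many}
Let $d$ be large, $1\leq\mu\leq\nu$ and $9\mu\leq a\leq w-\mu$. Then $K_{s,q}(\Gamma^{\otimes a},W)=0$ for all $s>w-a-\mu$ and all $q$.
\end{proposition}

\begin{proof}
The module $\Gamma$ is a finitely generated reflexive module on $\hat X$. It is Cohen--Macaulay away from the vertex and has depth at least two at the vertex. On $\Gamma^{\otimes a}$ an element $\omega\in W$ acts as the function $\sum_i\omega(\xi_i)$ on $\hat X^a$. By the depth sensitivity of the Koszul complex, it suffices to show that $\Gamma^{\otimes a}$ has depth at least $a+\mu$ at every prime containing these functions.

Suppose that exactly $a_0$ coordinates of such a prime lie at the vertex. If $a-a_0\geq4\mu$, then lemma \ref{codim} shows that the depth is at least $2a_0+(a-a_0+\mu)\geq a+\mu$. Otherwise it is at least $2a_0>2a-8\mu\geq a+\mu$.
\end{proof}

\subsection*{One factor}

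In this subsection $X$ is any variety with an ample Cartier divisor $H$, and $A,B$ are arbitrary divisors. For a subspace $W'\subseteq H^0(B)$ let $\psi\in W'^*\otimes H^0(B)$ be the inclusion.

\begin{definition}
Let $\gamma(A,W')$ be the least $s$, possibly infinite, for which
$$\Wedge^{s-1}W'^*\otimes H^0(A)\overset{\psi}{\longrightarrow}\Wedge^{s}W'^*\otimes H^0(A+B)\overset{\psi}{\longrightarrow}\Wedge^{s+1}W'^*\otimes H^0(A+2B)$$
is not exact.
\end{definition}

The homology of this sequence is $K_{\dim W'-s,1}(\bigoplus_qH^0(A+qB),W')$. We need a lower bound for $\gamma$ with the precise constant $\delta$, which remains valid after imposing many base points. The closest earlier result is Park's asymptotic vanishing theorem \cite{park}, which gives a range of order $d^{n-1}$ for the dual groups in the case of complete linear systems. The next two lemmas prepare an induction on the dimension.

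\begin{lemma}\label{NL}
Let $n\geq3$, let $k$ be large and let $Y\in|kH|$ be very general. Then $\delta(Y)\geq k\delta(X)$, where degrees on $Y$ are taken with respect to $H|_Y$.
\end{lemma}

\begin{proof}
The restriction $\Cl(X)\to\Cl(Y)$ is an isomorphism, by the Grothendieck--Lefschetz theorem if $n\geq4$ and by the Noether--Lefschetz theorem if $n=3$. For normal varieties these are due to Ravindra and Srinivas \cite{RS1,RS2}. Suppose that $E\subseteq Y$ is a prime divisor of degree less than $k\delta$. Write $E\sim D|_Y$, so that $0<\deg D<\delta$.

Cut $Y$ and $E$ with $n-3$ general members of a fixed very ample multiple of $H$. We obtain an integral curve $E'$ on a normal surface $S$. Adjunction on the minimal resolution gives $E'^2\geq-2-K_S\cdot E'$, and $K_S\cdot E'\leq(k+O(1))H\cdot E'=O(k^2)$. Since $E'^2$ is a fixed multiple of $kD^2\cdot H^{n-2}$, we get $D^2\cdot H^{n-2}\geq-O(k)$. By the Hodge index theorem the numerical class of $D$ has norm $O(\sqrt k)$, with a constant depending only on $X$ and $H$. So $kH-D$ is ample and $H^1(D-kH)=0$. The section defining $E$ then lifts to $X$, which contradicts $0<\deg D<\delta$.
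\end{proof}

\begin{lemma}\label{curves}
Let $n=2$. There is a constant $c$, depending on $X,H,A$, with the following property. If $k$ is large, $Y\in|kH|$ is general and $l\geq0$, then
$$\gamma\big((A-lY)|_Y,H^0(Y,B')\big)\geq k\delta-c$$
for all divisors $B'$ of sufficiently large degree on $Y$.
\end{lemma}

\begin{proof}
The curve $Y$ is smooth and avoids the singular points. On a resolution $\tilde X$ choose a divisor $\tilde A$ which agrees with $A$ over the smooth locus, and such that $k_0H-\tilde A$ is nef for some $k_0$. Then $D=(l+1)kH-\tilde A$ is nef and $D^2>4k\delta$. Moreover $K_{\tilde X}+D$ restricts to $K_Y-A'$, where $A'=(A-lY)|_Y$.

Suppose that a subscheme of $Y$ of length $\lambda\leq k\delta$ fails to impose independent conditions on $H^0(K_{\tilde X}+D)$, and is minimal with this property. By the theorem of Beltrametti and Sommese \cite{BS} it lies on an effective divisor $E$ with
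$$D\cdot E-\lambda\leq E^2<D\cdot E/2<\lambda.$$
This divisor has a non-exceptional component, so $H\cdot E\geq\delta$. From $(k-k_0)H\cdot E\leq D\cdot E<2k\delta$ we get $H\cdot E\leq4\delta$, so $E^2\leq16\delta^2$ by the Hodge index theorem. Hence $\lambda\geq k\delta-c$ with $c=k_0\delta+16\delta^2$.

It follows that $K_Y-A'$ is $(s-2)$-very ample for $2\leq s<k\delta-c$. By Ein and Lazarsfeld \cite[Theorem B]{EL15} this implies $K_{s-2,1}(Y,K_Y-A';B')=0$ when $\deg B'$ is large. For $s<2$ this group is trivially zero. By \cite[Theorem 2.c.6]{green} it is dual to the homology in the definition of $\gamma$.
\end{proof}

\begin{proposition}\label{one}
Let $n\geq2$. Fix divisors $A,P$ and constants $c\geq0$, $\varepsilon>0$. If $d$ is large and $Z$ is a general set of at most $c\beta(d)$ points, then
$$\gamma\big(A,H^0(I_Z(dH+P))\big)\geq(\delta-\varepsilon)\beta(d).$$
\end{proposition}

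\begin{proof}
We use induction on $n$ and remove one hypersurface at a time, in the manner of the Horace method \cite{hirschowitz}. Fix a small $\eta>0$. Choose an integer $r\geq1$ with
\begin{equation}\label{choice}
(r-1)H^n-\deg A>\delta+c\eta^{1-n}.
\end{equation}
Next fix a large $k$ and a very general $Y\in|kH|$, with equation $y$. Then $kH^n\geq\delta$, and $H^0(X,A-lY)\to H^0(Y,A-lY)$ is surjective for all $l\geq0$. Finally let $d$ be large. Write $W_e=H^0(I_Z(eH+P))$ and $\gamma_e=\gamma(A,W_e)$.

Let $\eta d\leq e\leq d$ and $B=eH+P$. The set $Z$ avoids $Y$ and imposes independent conditions on $H^0(B-lY)$ for $l=0,1,2$. Hence
$$0\longrightarrow W_{e-k}\overset{y}{\longrightarrow}W_e\longrightarrow H^0(Y,B)\longrightarrow0$$
is exact, and likewise $W_{e-k}$ maps onto $H^0(Y,B-Y)$. Put
$$i_0=r+\Big\lceil(\delta-\eta)\frac{k\,e^{n-2}}{(n-2)!}\Big\rceil.$$
We have
\begin{equation}\label{onY}
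\gamma\big((A-lY)|_Y,H^0(Y,B)\big)\geq i_0\qquad\text{for }0\leq l<r.
\end{equation}
For $n=2$ this follows from lemma \ref{curves}, because $k$ was chosen after $r$ and $\eta$. For $n\geq3$ it follows from lemma \ref{NL} and the induction hypothesis with $Z=\emptyset$. We claim that
\begin{equation}\label{recursion}
\gamma_e\geq\min\{(\delta-\eta)\beta(e),\ \gamma_{e-k}+i_0-r\}.
\end{equation}

Let $s$ be smaller than the right-hand side, and let $f\in\Wedge^sW_e^*\otimes H^0(A+B)$ satisfy $\psi f=0$. We must show that $f$ is a boundary. Choose a splitting $W_e=H^0(Y,B)\oplus yW_{e-k}$ and write $\psi=\psi_1+y\psi_2$ accordingly. Let $f_i$ be the component of $f$ with $i$ factors from $H^0(Y,B)^*$. Then
\begin{equation}\label{components}
\psi_1f_i+y\psi_2f_{i+1}=0\qquad\text{for all }i.
\end{equation}

\emph{Step 1: after subtracting a boundary, $y^r$ divides $f_i$ for all $i\leq i_0-r$.}
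Suppose that for some $0\leq l<r$ we know that $y^l$ divides $f_i$ for all $i\leq i_0-l$. Let $i\leq i_0-l-1$. By \eqref{components} the restriction of $f_i/y^l$ to $Y$ is killed by $\psi_1$. By \eqref{onY} it equals $\psi_1g_{i-1}$, where $g_{i-1}$ has values in $H^0(Y,A-lY)$. Lift these elements to $X$ and subtract $\psi y^l\sum g_{i-1}$ from $f$. Now $y^{l+1}$ divides $f_i$ for all $i\leq i_0-l-1$.

\emph{Step 2: we then have $f_i=0$ for all $i\leq i_0-r$.}
Let $i$ be minimal with $f_i\neq0$. By \eqref{components} we have $\psi_2f_i=0$. If $i\leq i_0-r$, then lemma \ref{green}, applied to $f_i/y^r$ and $\psi_2$, gives
$$s>h^0(B-Y)-\#Z-h^0(A+B-rY).$$
By \eqref{RR} and \eqref{choice} this exceeds $\delta\beta(e)$, a contradiction.

\emph{Step 3: removing the remaining components.}
Let again $i$ be minimal with $f_i\neq0$, so that $i>i_0-r$ and $\psi_2f_i=0$. By \eqref{components} the restriction $f_i|_Y$ is killed by $\psi_1$ as well. If it were non-zero, lemma \ref{green} on $Y$ would give
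$$s>h^0(Y,B)+h^0(Y,B-Y)-h^0(Y,A+B)=(kH^n+o(1))\beta(e),$$
which is impossible. So $f_i=yf'$, where $f'$ has values in $H^0(A+B-Y)$ and $\psi_2f'=0$. Its degree in $W_{e-k}^*$ is $s-i<\gamma_{e-k}$. Therefore $f'=\psi_2g$ for some $g$ with values in $H^0(A)$. Subtracting $\psi g$ from $f$ removes $f_i$ and changes only $f_{i+1}$ otherwise. Repeating this step reduces $f$ to zero, which proves \eqref{recursion}.

Since $i_0-r\geq(\delta-\eta)(\beta(e)-\beta(e-k))$, induction on $e$ now gives $\gamma_e\geq(\delta-\eta)(\beta(e)-\beta(\eta d))$; this is trivial for $e<\eta d$. Take $e=d$ and $\eta$ small enough.
\end{proof}

\subsection*{Few factors}

We return to the notation from the start of this section. To pass from one factor to several we must not lose anything in $j$, since the number of factors is comparable to $j$. We will instead spend $t+1$ base points on each factor.

\begin{lemma}\label{stable}
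Let $W'\subseteq W$ be any subspace and let $a\geq0$.
\begin{enumerate}
\item[(i)] If $s\geq at$ and $q<a$, then $K_{s,q}(\Gamma^{\otimes a},W')=0$.
\item[(ii)] If $s>at$ and $0\neq\lambda\in W'^*$, then the kernel of contraction by $\lambda$ on $K_{s,a}(\Gamma^{\otimes a},W')$ is $K_{s,a}(\Gamma^{\otimes a},\ker\lambda)$. No non-zero element of $K_{s,a}(\Gamma^{\otimes a},W')$ is killed by all of $W'^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (i) implies (ii). By (i) the map $\iota$ in \eqref{hyperplane} is injective on $K_{s,a}$ and on $K_{s-1,a}$. This gives the first assertion of (ii). The second follows from the first by induction on $\dim W'$.

We prove (i) by induction on $a$, the case $a=0$ being trivial. Put $G_s=K_{s,a}(\Gamma^{\otimes a},W')$ and let $s\geq(a+1)t$. Filter $\Gamma^{\otimes a}\otimes\Gamma$ by the degree of the last factor. The induction hypothesis shows that $K_{s,q}(\Gamma^{\otimes(a+1)},W')$ vanishes for $q<a$, and that for $q=a$ it embeds in the kernel of $G_s\otimes U\to G_{s-1}\otimes V$. By lemma \ref{green} an element of this kernel is killed by $\Wedge^tW'^*$. Applying (ii) in degrees $s-t+1,\ldots,s$ shows that it is zero.
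\end{proof}

For a finite set $Z$ let $W_Z\subseteq W$ be the space of sections vanishing on $Z$.

\begin{proposition}\label{few}
Let $a\geq1$, $j\geq0$ and $w-j\geq2a(t+1)$. Suppose that $\gamma(A,W_Z)>j+1$ for a general set $Z$ of $(a-1)(t+1)$ points. Then $K_{w-j-a,a}(\Gamma^{\otimes a},W)=0$.
\end{proposition}

\begin{proof}
We show for $b=1,\ldots,a$ that
$$K_{\dim W_Z-j-b,b}(\Gamma^{\otimes b},W_Z)=0\quad\text{for general $Z$ with }\#Z=(a-b)(t+1).$$
For $b=1$ this is the hypothesis. Assume it for some $b<a$. Put $M=\Gamma^{\otimes b}$, take a general $Z$ with $\#Z=(a-b-1)(t+1)$, and let
$$\xi\in K_{s,b+1}(M\otimes\Gamma,W_Z),\qquad s=\dim W_Z-j-b-1.$$
Note that $s-t>at$, so lemma \ref{stable} applies in all degrees used below.

Choose general points $z_1,\ldots,z_t$ and let $Z'=Z\cup\{z_1,\ldots,z_t\}$. Applying the maps $\pi$ of \eqref{hyperplane} for $\psi(z_1),\ldots,\psi(z_t)$ gives a class
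$$\xi'\in K_{s-t,b+1}(M\otimes\Gamma,W_{Z'}),$$
which up to sign does not depend on the order of the points. Evaluation at $z_i$ maps $\Gamma$ to a module $R_i\cong\CC[T]$, on which $\omega\in W$ acts as $\omega(z_i)T$. We obtain an exact sequence
$$0\longrightarrow\Gamma'\longrightarrow\Gamma\longrightarrow R_1\oplus\cdots\oplus R_t\longrightarrow0$$
with $\Gamma'_0=0$.

The image of $\xi'$ in the Koszul cohomology of $M\otimes R_i$ is zero. To see this, start with the point $z_i$ and put $W''=W_{Z\cup\{z_i\}}$. An element $\omega\in W_Z$ with $\omega(z_i)=1$ acts on
$$K_{*,*}(M\otimes R_i,W'')=K_{*,*}(M,W'')\otimes\CC[T]$$
as $\omega\otimes1+1\otimes T$, which is injective. So by \eqref{hyperplane} the first map $\pi$ already vanishes for this module.

Hence $\xi'$ lifts to a class $f\in K_{s-t,b+1}(M\otimes\Gamma',W_{Z'})$. Filtering by the degree in $\Gamma'$ and using lemma \ref{stable}(i), we see that this group embeds in the kernel of
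$$K_{s-t,b}(M,W_{Z'})\otimes\Gamma'_1\longrightarrow K_{s-t-1,b}(M,W_{Z'})\otimes\Gamma'_2.$$
So the value $f(x)$ at a general point $x$ is killed by $\psi(x)$. By lemma \ref{stable}(ii) it lies in $K_{s-t,b}(M,W_{Z'\cup\{x\}})$. This group vanishes by the induction hypothesis, since $s-t=\dim W_{Z'\cup\{x\}}-j-b$. Thus $f=0$ and $\xi'=0$.

We conclude that $\psi(z_1)\cdots\psi(z_t)\xi=0$ for general $z_1,\ldots,z_t$. These products span $\Wedge^tW_Z^*$, so $\xi=0$ by lemma \ref{stable}(ii).
\end{proof}

\subsection*{The kernel}

\begin{theorem}\label{core}
For every $\varepsilon>0$ and all sufficiently large $d$ the following hold.
\begin{enumerate}
\item[(i)] If $0\leq j\leq(\delta-\varepsilon)\beta(d)$, then $\mathcal{K}_j\cong\Wedge^{w-j}W\otimes\Sym^{w-j-1}U$.
\item[(ii)] Let $C$ be a divisor of degree $\delta$ that attains the minimum $\nu$, and suppose that $r=h^0(A+C)-t$ is at least $h^0(C)$. Then $j=w-h^0(B-C)-r+1$ satisfies $0\leq j\leq\nu$ and $\dim\mathcal{K}_j>\Phi_j(w,t)$.
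\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\leq j\leq\nu$, and put $m=w-j$ and $p=m-1$. All Koszul groups are taken with respect to $W$. Let $\Gamma_+$ be the part of $\Gamma$ of positive degree. From $0\to\Gamma_+\to\Gamma\to U\to0$ we get an exact sequence of $\Sym W$-modules
$$0\to\Wedge^p\Gamma_+\to F_p\to F_{p-1}\to\cdots\to F_0\to0,\qquad F_a=\Wedge^a\Gamma\otimes\Sym^{p-a}U,$$
where $W$ acts as zero on $U$. Break it into short exact sequences $0\to N_a\to F_a\to N_{a-1}\to0$, with $N_0=\Sym^pU$ and $N_p=\Wedge^p\Gamma_+$. The two lowest pieces of $N_p$ are $\Wedge^pV$ and $\Wedge^{p-1}V\otimes H^0(A+2B)$, in degrees $p$ and $p+1$. Therefore
$$K_{m,0}(N_0)=\Wedge^mW\otimes\Sym^pU\qquad\text{and}\qquad K_{1,p}(N_p)=\mathcal{K}_j.$$
These two spaces are joined by the connecting maps $\partial_1,\ldots,\partial_p$ in the exact sequences
$$K_{m-a+1,a-1}(F_a)\to K_{m-a+1,a-1}(N_{a-1})\overset{\partial_a}{\longrightarrow}K_{m-a,a}(N_a)\to K_{m-a,a}(F_a).$$
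Note that $\Wedge^a\Gamma$ is a direct summand of $\Gamma^{\otimes a}$. Note also that $m\geq2a(t+1)$ whenever $a<9\nu$, because $\nu=O(d^{n-1})$ while $w$ has order $d^n$.

Every $\partial_a$ is injective. Indeed, the group on the left vanishes by lemma \ref{stable}(i) if $a<9\nu$, and by proposition \ref{many} with $\mu=\max(j,1)$ if $a\geq9\nu$.

Now assume $j\leq(\delta-\varepsilon)\beta(d)$. Then $j+1\leq\nu$ by lemma \ref{nu}. If $a\geq9\nu$, the group on the right vanishes by proposition \ref{many} with $\mu=j+1$. If $a<9\nu$, it vanishes by proposition \ref{few}, whose hypothesis holds by proposition \ref{one} because $(a-1)(t+1)=O(\beta(d))$. So every $\partial_a$ is bijective, which proves (i).

In (ii) the inequality $j\leq\nu$ is equivalent to $r\geq h^0(C)$, and $j\geq0$ because $r$ is bounded. Since $K_{m-1,1}(N_0)=0$, the cokernel of $\partial_1$ is $K_{m-1,1}(\Gamma)\otimes\Sym^{p-1}U$. All $\partial_a$ being injective, it suffices to show that $K_{m-1,1}(\Gamma)\neq0$ for $m=h^0(B-C)+r-1$. We use the construction of Green and Lazarsfeld \cite[Appendix]{green}; compare \cite{EL12}.

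Let $\tilde\Gamma=\bigoplus_qH^0(A+C+qB)\supseteq\Gamma$, and let $g_1,\ldots,g_r\in H^0(A+C)$ be a basis modulo $U$. The divisor $C$ is prime, as it has least degree. Choose $\sigma\in H^0(B-A-C)$ not vanishing along $C$. Then $\sigma g_1,\ldots,\sigma g_r\in W$ are independent modulo $H^0(B-C)$. The subspace $H^0(B-C)\subseteq W$ acts as zero on $\tilde\Gamma/\Gamma$. So if $\theta$ generates its top exterior power, then
$$\sum_{i=1}^r(-1)^i\,\theta\wedge\sigma g_1\wedge\ldots\wedge\widehat{\sigma g_i}\wedge\ldots\wedge\sigma g_r\otimes g_i$$
is a non-zero element of $K_{m,0}(\tilde\Gamma/\Gamma)$. On the other hand $K_{m,0}(\tilde\Gamma)=0$ by lemma \ref{green}, since $m\geq h^0(A+C)$. Hence $K_{m,0}(\tilde\Gamma/\Gamma)$ embeds in $K_{m-1,1}(\Gamma)$, and the latter is non-zero.
\end{proof}

\end{document}
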